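# Generalized blob algebras at all parameters: exact linkage and a faithful tensor space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Woodcock proved a linkage principle for their generalized blob algebras. We prove it, together with its converse, over every field and for all parameters, including repeated, adjacent and zero cyclotomic parameters. The proof rests on a structure theorem over any commutative ring. We give a presentation, a basis and the centre of the flat form of the generalized blob algebra, and show that it acts locally and faithfully on $V^{\otimes n}$, with $V$ of rank $d$, in every specialisation. This solves Martin and Woodcock's faithful tensor space problem for all $d$. We also show that their conjectured basis is a basis generically, but fails at some semisimple parameters.

## 1. Introduction

### 1.1 Setting

Let $R$ be a commutative ring, $t\in R^\times$, and $\lambda_1,\dots,\lambda_d\in R$ with $d\ge1$. Put
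$$f(z)=\prod_i(z-\lambda_i),\qquad f_l(z)=\prod_{i\ne l}(z-\lambda_i),\qquad [k]!=\sum_{w\in S_k}t^{\ell(w)}.$$
Let $H_n$ be the Hecke algebra of $S_n$, with $(T_i-t)(T_i+1)=0$. Let $P=R[x_1,\dots,x_n]$ and $\partial_i g=(g-s_ig)/(x_i-x_{i+1})$. The polynomial affine Hecke algebra $H_n^+$ is generated by $H_n$ and $P$, subject to
$$T_i\,g=(s_ig)\,T_i+(1-t)x_{i+1}\partial_i g\qquad(g\in P).\tag{1}$$
Symmetric polynomials are central, and $T_ix_iT_i=tx_{i+1}$. We use two standard basis theorems.

* The elements $x^aT_w$, with $a\in\mathbb N^n$ and $w\in S_n$, form a basis of $H_n^+$ (Bernstein; see [L]).
* Those with all $a_i<d$ form a basis of the cyclotomic Hecke algebra $H(n,d)=H_n^+/(f(x_1))$ [AK].

The generalized blob algebra of [MW] is
$$H^{\mathcal D}(n,d)=H(n,d)\big/\big(f_l(x_1)f_l(x_2)(T_1-t):1\le l\le d\big),$$
with no extra relation if $n<2$. In the notation of [MW], $t=q^2$, $T_i=qg_i$ and $x_i=X_i$.

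Its standard modules $\Delta(\mu)$, recalled in §2, are indexed by $\Lambda=\{\mu\in\mathbb N^d:\sum\mu_i=n\}$. Write $\binom n\mu$ for the multinomial coefficient, and put
$$D(n,d)=\sum_{\mu\in\Lambda}\binom n\mu^2 .$$
Over a field, let $\mathcal G$ be the group of transformations of $\mathbb Z^d$ generated by the reflections
$$(\mu_i,\mu_j)\longmapsto(\mu_j+r,\ \mu_i-r)\qquad(i\ne j,\ r\in\mathbb Z,\ t^r\lambda_i=\lambda_j).$$

### 1.2 Previous results

**The source.** Over $\mathbb C$, with the $\lambda_i$ distinct, [MW, §3] proves that standard modules in different $\mathcal G$-orbits have no common composition factor. It identifies $H^{\mathcal D}(n,2)$ with the blob algebra, with a proof on an open set of parameters (§4.2). It conjectures a basis (§5.3). It also asks for a faithful, globalisable tensor space representation, with finite-dimensional factors and local action, defined in all specialisations (§6).

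**Bases and decomposition numbers.** Graded cellular bases were constructed by Plaza and Ryom-Hansen for $d=2$ [PR], and by Bowman [B] and Lobos and Ryom-Hansen [LR] for general $d$. The Kazhdan–Lusztig description of decomposition numbers in characteristic zero was proved in [BCS, B]. Its $p$-Kazhdan–Lusztig version was conjectured by Libedinsky and Plaza [LP] and proved by Bowman, Cox and Hazi [BCH].

These results on generalized blob algebras assume that the $\lambda_i$ are distinct powers of $t$, and most also assume $\lambda_i\ne t\lambda_j$. In that range the dimension $D(n,d)$ is known, and blocks can be read from decomposition numbers. Lyle and Mathas [LM] classified the blocks of $H(n,d)$, but blocks can split on passing to a quotient.

**Tensor spaces.** For $d=2$, the $4^n$-dimensional representation of [MW] is faithful, and is full tilting in quasi-hereditary specialisations (see [MR]). For general $d$, there are three related constructions:

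* In the representation of [ATY], the generator $x_1$ does not act locally.
* Lacabanne and Vaz [LV] obtain a faithful action for generic parameters, using an infinite-dimensional Verma module as auxiliary space.
* The regular nilpotent case of Brundan and Kleshchev's duality [BK] is an analogue of our construction for degenerate Hecke algebras over $\mathbb C$.

### 1.3 New results

Define the antisymmetriser and the divided difference
$$y_k=\sum_{w\in S_k}(-t)^{\binom k2-\ell(w)}T_w,\qquad f[x_1,\dots,x_k]=\sum_{i=1}^k\frac{f(x_i)}{\prod_{j\le k,\,j\ne i}(x_i-x_j)}.$$
For $k\le d+1$, the latter is a symmetric polynomial in $x_1,\dots,x_k$, monic of degree $d-k+1$ in $x_k$.

**Definition.** Let $B_n=H_n^+/J_n$, where $J_n$ is the two-sided ideal generated by
$$\rho_k=f[x_1,\dots,x_k]\,y_k,\qquad 1\le k\le\min(n,d+1).$$

Thus $\rho_1=f(x_1)$ and $\rho_{d+1}=y_{d+1}$. Theorem 3 shows that $B_n$ is a quotient of $H^{\mathcal D}(n,d)$, and equals it under the usual hypotheses.

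**Theorem 1 (exact linkage).** *Let $R$ be any field, with $t\neq0$ and the $\lambda_i$ arbitrary. Each $\Delta(\mu)$ lies in a single block, and the following are equivalent:*

1. *$\Delta(\mu)$ and $\Delta(\nu)$ lie in the same block of $H^{\mathcal D}(n,d)$;*
2. *they lie in the same block of $B_n$;*
3. *$\nu\in\mathcal G\mu$.*

*Every block of $B_n$ contains a standard module. The algebra $B_n$ is semisimple if and only if $t^r\lambda_i\ne\lambda_j$ for all $i\ne j$ and $0\le r<n$.*

Let $V=R[z]/(f)$, with basis $v_r=z^r$ for $0\le r<d$. Let $x_1$ act on $V^{\otimes n}$ as multiplication by $z$ in the first factor. Let $T_i$ act in factors $i,i+1$ by
$$v_r\otimes v_s\longmapsto\begin{cases}
v_s\otimes v_r+(1-t)\sum_{s<j<r}v_j\otimes v_{r+s-j},& r>s,\\[2pt]
t\,v_s\otimes v_r+(t-1)\sum_{r\le j<s}v_j\otimes v_{r+s-j},& r\le s.
\end{cases}\tag{2}$$

**Theorem 2 (structure and tensor space).** *Let $R$ be any commutative ring, with $t\in R^\times$ and the $\lambda_i$ arbitrary.*

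1. *These formulas define an algebra map $B_n\to\operatorname{End}_R(V^{\otimes n})$, which is a split injection of $R$-modules.*
2. *$B_n$ is free of rank $D(n,d)$. It has an explicit basis whose expression in the generators does not involve the $\lambda_i$.*
3. *$Z(B_n)=\operatorname{End}_{B_n}(V^{\otimes n})$. The monomial symmetric polynomials with all exponents less than $d$ form a basis of this algebra.*
4. *Suppose $[d]!$ is a unit, and let $\mathsf e\in B_{n+d}$ be the idempotent antisymmetriser on the last $d$ strands. Then $\mathsf eV^{\otimes d}\cong R$ and $\mathsf eB_{n+d}\mathsf e\cong B_n$.*

Over a field, $\dim V=d$ is the least possible for a family $V_{\rm aux}\otimes V^{\otimes n}$ that is faithful for all $n$. Indeed $D(n,d)\ge d^{2n}/|\Lambda|$, and $|\Lambda|$ grows polynomially in $n$.

**Theorem 3 (comparison).** *There is a natural surjection $H^{\mathcal D}(n,d)\to B_n$. It is an isomorphism if*
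$$\lambda_i-\lambda_j\ \text{ and }\ \lambda_i-t\lambda_j\ \text{ are units for all }i\ne j.\tag{S}$$
*Over a field, if $n>d$ and $[d+1]!\ne0$, condition (S) is also necessary. For $d=2$ and $t=q^2$, the algebra $B_n$ is the blob algebra, with no condition on $\lambda_1,\lambda_2$.*

Consequently, over $\mathcal A=\mathbb Z[t^{\pm1},\lambda_1,\dots,\lambda_d]$, the algebra $B_n$ is exactly $H^{\mathcal D}(n,d)$ modulo its $\mathcal A$-torsion. Theorem 3 also corrects [MW, §4.2]: the map there is not injective when $\lambda_1=t\lambda_2$, $n\ge3$ and $[3]!\ne0$.

Finally, let $\mathcal C$ be the family of elements $x^aT_w$, with $0\le a_i<d$, in which crossing strands carry different exponents. Explicitly, $a_i\ne a_j$ whenever $i<j$ and $w^{-1}(i)>w^{-1}(j)$. This is the conjectured basis of [MW, §5.3].

**Theorem 4.** *The family $\mathcal C$ is a basis of $H^{\mathcal D}(n,d)$ over $\operatorname{Frac}\mathcal A$, and on a Zariski dense open set of complex parameters. For $d=2$ and every $n\ge2$, it fails to be a basis at some semisimple parameters satisfying (S).*

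**Credit and scope.** The matrix (2) is a form of the Cremmer–Gervais $R$-matrix [CG], whose realisation on truncated polynomials appears in [EH]. The underlying module is a permutation module in the sense of [DJM]. The new point is the determination of its annihilator in every specialisation. The use of lattice words as leading monomials follows an idea of Garsia and Procesi [GP]. Lemma 3.4 was suggested by convolution varieties in the affine Grassmannian, as in [CK].

I do not obtain new decomposition numbers, or a full tilting tensor space for $d>2$. The literature is cited from memory, and claims of novelty are to the best of my knowledge.

## 2. Polynomials and tensor space

Put $K=\operatorname{Frac}\mathcal A$. All the algebras above are obtained from their versions over $\mathcal A$ by base change.

Inducing the character $T_i\mapsto t$ from $H_n$ to $H_n^+$ gives an action on $P$. The $x_i$ act by multiplication, and (1) gives
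$$T_i\cdot g=tg+(x_{i+1}-tx_i)\partial_ig.\tag{3}$$
On $x_i^rx_{i+1}^s$ this is formula (2). Call a monomial *reduced* if all its exponents are less than $d$. The $T_i$ preserve degree and preserve the span of the reduced monomials.

If $R$ is a domain, (3) expresses $T_w$ as a combination of permutations $v\le w$ with rational function coefficients. The coefficient of $w$ is
$$\prod_{i<j,\ w^{-1}(i)>w^{-1}(j)}\frac{x_j-tx_i}{x_j-x_i}\ne0.\tag{4}$$
Permutations are linearly independent over the field of rational functions. Hence $P$ is a faithful $H_n^+$-module in this case.

**Lemma 2.1.** *Suppose $g\in P$ has degree at most $d$ in $x_m$ and less than $d$ in each of $x_{m+1},\dots,x_n$. Let $g_0(x_1,\dots,\widehat{x_m},\dots,x_n)$ be its coefficient of $x_m^d$. Then*
$$T_{n-1}\cdots T_m\cdot g=g_0(x_1,\dots,x_{n-1})\,x_n^d+(\text{terms of lower degree in }x_n).$$

*Proof.* By (2), for $s<d$ the operator $T_m$ sends $x_m^dx_{m+1}^s$ to $x_m^sx_{m+1}^d$ plus terms with both exponents less than $d$. It preserves the span of such terms and commutes with the other variables. Now iterate. ∎

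### Antisymmetrisers

A composition $\gamma$ of $n$, with zero parts allowed, divides $\{1,\dots,n\}$ into consecutive blocks. Let $S_\gamma$ be the Young subgroup, and let $y_\gamma$ be the product of the antisymmetrisers of the blocks. Then $T_iy_\gamma=-y_\gamma$ for $s_i\in S_\gamma$. If $S_{\gamma'}\subseteq S_\gamma$, coset decomposition shows that $y_{\gamma'}$ is both a left and a right factor of $y_\gamma$.

With products taken over pairs $i<j$ in a common block, put
$$\delta_\gamma=\prod(x_j-tx_i),\qquad
\partial_\gamma g=\frac{\sum_{w\in S_\gamma}\operatorname{sgn}(w)\,wg}{\prod(x_i-x_j)},\qquad
N(\gamma)=\sum_j\binom{\gamma_j}2.$$
The operator $\partial_\gamma$ kills every monomial with a repeated exponent in some block. In particular, it kills all polynomials of degree less than $N(\gamma)$.

In degree $N(\gamma)$, a monomial survives exactly when its exponents on each block $j$ are a permutation of $0,\dots,\gamma_j-1$. Its image is then the sign of the permutation sorting each block into decreasing order.

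**Lemma 2.2.**

(a) *For all $g\in P$, we have $y_\gamma\cdot g=\delta_\gamma\,\partial_\gamma g$.*

(b) *If $\gamma'$ is a rearrangement of $\gamma$, there is a unit $\tau\in H_n$ such that*
$$\tau y_\gamma=y_{\gamma'}\tau,\qquad \tau\cdot\delta_\gamma=\delta_{\gamma'},\qquad \partial_{\gamma'}(\tau\cdot g)=\partial_\gamma g,$$
*the last for all $g$ homogeneous of degree $N(\gamma)$.*

*Proof.* It suffices to work over $\mathbb Z[t^{\pm1}]$.

(a) Write the operator $y_\gamma$ as $\sum_{w\in S_\gamma}c_ww$. For $s_i\in S_\gamma$, it has the right factor $T_i-t=(x_{i+1}-tx_i)\partial_i$. Hence $y_\gamma s_i=-y_\gamma$, so $c_w=\operatorname{sgn}(w)c_1$. Formula (4) gives the coefficient of the longest element, and (a) follows.

(b) Let $w$ carry the blocks of $\gamma$ to the corresponding blocks of $\gamma'$, preserving order within blocks. For $s_i\in S_\gamma$, we have $ws_i=s_{w(i)}w>w$. Therefore $T_wT_i=T_{w(i)}T_w$, and so $T_wy_\gamma=y_{\gamma'}T_w$.

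By (a), the image of $y_\gamma$ in degree $N(\gamma)$ is freely generated by $\delta_\gamma$. Since $T_w$ is invertible and preserves degree, $T_w\cdot\delta_\gamma=u\delta_{\gamma'}$ for a unit $u$. Take $\tau=u^{-1}T_w$. The third identity follows by applying the first to $g$. ∎

### The tensor space

Let $M=H(n,d)\otimes_{H_n}R$, where each $T_i$ acts on $R$ by $t$. This is a quotient of $P$. By [AK], the reduced monomials form a basis of $M$. Identifying $x^a$ with $v_{a_1}\otimes\dots\otimes v_{a_n}$ gives precisely the action on $V^{\otimes n}$ described in §1.3.

Write $c<_{\rm lex}b$ if $c_i<b_i$ at the **last** index where they differ. The kernel of $P\to M$ is an ideal containing $T_{k-1}\cdots T_1\cdot f(x_1)$ for each $k$. By Lemma 2.1, this is a polynomial in $x_1,\dots,x_k$, monic of degree $d$ in $x_k$. Division by these polynomials shows:
$$\text{in }M,\text{ each }x^b\text{ is a combination of reduced }x^c\text{ with }c\le_{\rm lex}b.\tag{5}$$

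**Lemma 2.3.** *There is a module decomposition $M_K=\bigoplus_{\mu\in\Lambda}\Delta_K(\mu)$, with $\dim\Delta_K(\mu)=\binom n\mu$. Over every $R$, the ideal $J_n$ annihilates $M$.*

*Proof.* For a word $u\in\{1,\dots,d\}^n$, define $p(u)\in K^n$ as in [MW, §3]:
$$p(u)_k=\lambda_{u_k}\,t^{\#\{j<k\,:\,u_j=u_k\}}.$$
These $d^n$ points are distinct, and each has distinct coordinates. At $p=p(u)$, formula (3) reads
$$(T_i\cdot g)(p)=tg(p)+\frac{p_{i+1}-tp_i}{p_i-p_{i+1}}\big(g(p)-g(s_ip)\big).$$
If $u_i=u_{i+1}$, the fraction vanishes. Otherwise $s_ip(u)=p(s_iu)$.

So evaluation makes the space $\Delta_K(\mu)$ of functions on words of content $\mu$ into a quotient module of $P_K$. It is killed by $f(x_1)$. The resulting map $M_K\to\bigoplus_\mu\Delta_K(\mu)$ is surjective by interpolation, and bijective by dimension.

By Lemma 2.2, $\rho_k\cdot g$ is a multiple of
$$f[x_1,\dots,x_k]\prod_{i<j\le k}(x_j-tx_i).$$
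If $u_1,\dots,u_k$ contains a repetition, the product vanishes at $p(u)$. Otherwise $p_1,\dots,p_k$ are distinct roots of $f$, and the divided difference vanishes. Thus $J_n$ kills $M_K$. It therefore kills the free module $M_{\mathcal A}$, and every specialisation of it. ∎

A *standard module* $\Delta(\mu)$ is a specialisation of an $\mathcal A$-form of $\Delta_K(\mu)$. An example is the Specht module of [DJM] for the multipartition $((\mu_1),\dots,(\mu_d))$. The choice of form will not matter. We use only that $\Delta(\mu)$ is a nonzero $B_n$-module on which symmetric polynomials act by evaluation at the multiset
$$C(\mu)=\{t^r\lambda_i:1\le i\le d,\ 0\le r<\mu_i\}.$$

## 3. Operators with prescribed leading entries

On $\mathbb N^n$, let $\le$ be the componentwise order, and put $|a|=\sum a_i$. Write $c\prec a$ if either $|c|<|a|$, or $|c|=|a|$ and $c_i>a_i$ at the **first** index where they differ. Both $\prec$ and $<_{\rm lex}$ are translation-invariant well-orders.

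The notation $g=x^b+\cdots$ means that all other monomials of $g$ are lexicographically smaller than $x^b$.

**Definition.** An element $h\in H_n^+$ has *pivot* $(a,b)$ if, in $P$,
$$h\cdot x^c=0\quad\text{for all }c\prec a,\qquad h\cdot x^a=x^b+\cdots.$$

A *lattice word* is a word $\beta\in\mathbb N^n$ in which every prefix contains at least as many letters $r$ as letters $r+1$, for all $r\geq 0$. It records the growth of a Young diagram, its *shape*, with rows numbered from $0$. If $\gamma$ lists the column lengths of the shape, then $|\beta|=N(\gamma)$. Deleting a last letter $r$ shortens a column of length $r+1$ by one.

**Lemma 3.1.** *Let $\beta$ be a lattice word, and let $\gamma$ list its column lengths in any order.*

(a) *There is $h\in H_n$ with $h\cdot\delta_\gamma=x^\beta+\cdots$.*

(b) *For each $1\le k\le n$, there is $h\in H_n^+$ with*
$$hy_\gamma\in J_n,\qquad h\cdot\delta_\gamma=x_k^{\max(d-\beta_k,0)}x^\beta+\cdots.$$

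*Proof.* By Lemma 2.2(b), we may reorder $\gamma$ freely: if $h$ works for $\gamma'$, then $h\tau$ works for $\gamma$. We use induction on $n$, the case $n=0$ being trivial. Put $m=\beta_n+1$ and $\beta^-=(\beta_1,\dots,\beta_{n-1})$. Choose a part $m$ of $\gamma$, and let $\gamma^-$ result from replacing it by $m-1$.

(a) Put the chosen part last. Then
$$\delta_\gamma=x_n^{m-1}\delta_{\gamma^-}+(\text{terms of lower degree in }x_n).\tag{6}$$
The algebra $H_{n-1}^+$ commutes with $x_n$ and preserves $R[x_1,\dots,x_{n-1}]$. So the element supplied by induction for $(\beta^-,\gamma^-)$ works.

(b) Suppose first that some part of $\gamma$ exceeds $d$. Put that part first. Then $y_\gamma\in y_{d+1}H_n\subseteq J_n$, so we can multiply the element from (a) by the required power of $x_k$. Assume from now on that all parts are at most $d$.

If $k<n$, put the chosen part $m$ last, and take $h\in H_{n-1}^+$ by induction. Equation (6) gives the leading monomial. Also $hy_\gamma\in hy_{\gamma^-}H_n\subseteq J_n$.

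If $k=n$, put the chosen part first, and let $g=f[x_1,\dots,x_m]\delta_\gamma$. This has degree $d$ in $x_m$, with leading coefficient $\delta_{\gamma^-}$ in the remaining variables. Its degree in each later variable is less than $d$. Lemma 2.1 gives
$$T_{n-1}\cdots T_m\cdot g=x_n^d\,\delta_{\gamma^-}+(\text{terms of lower degree in }x_n).$$
Take $h_0\in H_{n-1}$ from (a) for $(\beta^-,\gamma^-)$, and set
$$h=h_0T_{n-1}\cdots T_m\,f[x_1,\dots,x_m].$$
Then $h\cdot\delta_\gamma=x^{\beta^-}x_n^d+\cdots$. Moreover $hy_\gamma\in J_n$, because $f[x_1,\dots,x_m]y_\gamma\in\rho_mH_n$. ∎

**Lemma 3.2.** *Suppose the reverse of $\alpha$ is a lattice word, and let $\gamma$ list its column lengths in any order. There is $h'\in H_n$ with*
$$\partial_\gamma(h'\cdot x^\alpha)=1,\qquad \partial_\gamma(h'\cdot x^c)=0\quad\text{for all }c\prec\alpha.$$

*Proof.* The condition is automatic when $|c|<|\alpha|=N(\gamma)$, so only degree $N(\gamma)$ matters. By Lemma 2.2(b), we may assume $\gamma_1=\alpha_1+1$. Regard $\gamma^-=(\alpha_1,\gamma_2,\dots)$ as a composition on the variables $x_2,\dots,x_n$.

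Let $g\in R[x_2,\dots,x_n]$ be homogeneous of degree $N(\gamma)-s$. The description of $\partial_\gamma$ on monomials gives
$$\partial_\gamma(x_1^sg)=\begin{cases}0,&s>\alpha_1,\\ \partial_{\gamma^-}g,&s=\alpha_1.\end{cases}$$
By induction, choose $h'$ for $(\alpha_2,\dots,\alpha_n)$ and $\gamma^-$ in the subalgebra generated by $T_2,\dots,T_{n-1}$. It commutes with $x_1$ and preserves degree, so it has the required properties. ∎

Let $\Sigma$ be the set of pairs $(a,b)\in\mathbb N^n\times\mathbb N^n$ for which there exist $\alpha,\beta$ such that

* $a\le\alpha$ and $b\ge\beta$;
* $\beta$ and the reverse of $\alpha$ are lattice words of the same shape.

Only finitely many $a$ occur in $\Sigma$. Let $\Sigma_d\subseteq\Sigma$ consist of the pairs with all $b_i<d$. For these pairs all $a_i<d$ as well, since $\alpha$ is a rearrangement of $\beta$.

**Proposition 3.3.** *For each $\sigma\in\Sigma$, there is $E_\sigma\in H_n^+$ with pivot $\sigma$. For $\sigma\in\Sigma_d$, it can be defined over $\mathbb Z[t^{\pm1}]$. For $\sigma\notin\Sigma_d$, it can be chosen in $J_n$.*

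*Proof.* Let $\sigma=(a,b)$. Choose $\alpha,\beta$ as above, with column lengths $\gamma$. Take $h$ from Lemma 3.1(a) and $h'$ from Lemma 3.2, both over $\mathbb Z[t^{\pm1}]$. By Lemma 2.2(a), the element $hy_\gamma h'$ has pivot $(\alpha,\beta)$. By translation invariance,
$$E_\sigma=x^{b-\beta}\,h\,y_\gamma\,h'\,x^{\alpha-a}\tag{7}$$
has pivot $(a,b)$.

If some $b_k\ge d$, take $h$ from Lemma 3.1(b) instead. In (7), replace $\beta$ by the word obtained by changing $\beta_k$ to $\max(\beta_k,d)$. That word is still at most $b$, and the resulting element lies in $J_n$. ∎

**Lemma 3.4.** $|\Sigma_d|\ge D(n,d)$.

*Proof.* The number $D(n,d)$ counts closed walks in $\mathbb N^d$ that start at $0$, take $n$ steps each increasing one coordinate by $1$, and then take $n$ steps each decreasing one coordinate by $1$.

At each point $\mu$ of such a walk, list the indices $1,\dots,d$ in order of weakly decreasing $\mu_i$, breaking ties by index. Number the positions in this list from $0$. Record the position of the index about to be changed. This gives a sequence
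$$b_1,\dots,b_n,a_1,\dots,a_n\in\{0,\dots,d-1\},$$
from which the walk can be recovered step by step. It remains to show that $(a,b)\in\Sigma$.

Sorting each point of the walk gives a sequence of partitions.

* If the $k$th increasing step changes $\mu_i$, the partition gains a box in row $\beta_k=\#\{j:\mu_j>\mu_i\}$. Thus $\beta_k\le b_k$.
* If the $k$th decreasing step changes $\mu_i$, the partition loses a box in row $\alpha_k=\#\{j:\mu_j\ge\mu_i\}-1$. Thus $\alpha_k\ge a_k$.

Both $\beta$ and the reverse of $\alpha$ are lattice words whose shape is the middle partition. ∎

## 4. Proof of Theorem 2

### Step 1: distinct pivots give independent operators

Order pairs by declaring $(a',b')\lhd(a,b)$ if $a'\prec a$, or if $a'=a$ and $b'>_{\rm lex}b$. For reduced $x^a,x^b$ and $\phi\in\operatorname{End}_R(M)$, let $\ell_{a,b}(\phi)$ be the coefficient of $x^b$ in $\phi(x^a)$.

Suppose $h$ has pivot $\sigma$, and all entries of $\sigma$ are less than $d$. By (5),
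$$\ell_\sigma(h)=1,\qquad \ell_{\sigma'}(h)=0\quad(\sigma'\lhd\sigma).$$
A family of elements with distinct pivots of this kind therefore pairs unitriangularly with the corresponding functionals. Their images form a basis of a direct summand of $\operatorname{End}_R(M)$.

### Step 2: the image of $H_n^+$

Work over $\mathcal A$. Let $\bar B$ be the image of $H_n^+$ in $\operatorname{End}(M)$. Let $L\subseteq\bar B$ be the span of the $E_\sigma$ with $\sigma\in\Sigma_d$. Lemma 3.4, Step 1 and Lemma 2.3 give, in turn,
$$D(n,d)\le|\Sigma_d|\le\operatorname{rank}\bar B\le\sum_\mu(\dim\Delta_K(\mu))^2=D(n,d).$$
So $\bar B/L$ is torsion. It embeds in $\operatorname{End}(M)/L$, which is torsion-free by Step 1. Hence $\bar B=L$.

Spanning survives base change, and Step 1 holds over every ring. Thus **over every $R$, the $E_\sigma$ with $\sigma\in\Sigma_d$ form a basis of the image of $H_n^+$, and this image is a direct summand of $\operatorname{End}_R(M)$.**

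### Step 3: the kernel is $J_n$

First let $R$ be a field, and let $0\ne h\in H_n^+$. Since $P$ is faithful, a scalar multiple of $h$ has a pivot $\sigma$. We claim that $\sigma\in\Sigma$.

If not, choose $d'$ larger than all entries of $\sigma$, and consider the tensor space for the polynomial $z^{d'}$. By Step 1, the element $h$ and the $E_{\sigma'}$ with $\sigma'\in\Sigma_{d'}$ act linearly independently on it. This contradicts Step 2 for $d'$, and proves the claim.

Subtracting a multiple of $E_\sigma$ from $h$ gives either zero or a multiple of an element with a $\lhd$-larger pivot. This process terminates, because only finitely many $a$ occur in $\Sigma$ and $<_{\rm lex}$ is a well-order. So the $E_\sigma$ with $\sigma\in\Sigma$ span $H_n^+$. Those with $\sigma\notin\Sigma_d$ lie in $J_n$. Hence those with $\sigma\in\Sigma_d$ span $B_n$.

Over $\mathcal A$, the module $B_n$ is finitely generated, being a quotient of $H(n,d)$. Its quotient by the span of these elements vanishes modulo every maximal ideal. By Nakayama's lemma it is zero.

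These elements therefore span $B_n$ over every $R$. Together with Step 2 and Lemma 2.3, this proves parts 1 and 2.

### Step 4: the centre

Let $\phi\in\operatorname{End}_{B_n}(M)$. Write $\phi(1)=g$ as a combination of reduced monomials. Since $\phi$ commutes with the $x_i$, it is multiplication by $g$.

We have $(T_i-t)\cdot g=0$ in $M$. The left side, computed in $P$, is a combination of reduced monomials, so it already vanishes in $P$. By (3),
$$(x_{i+1}-tx_i)\partial_ig=0.$$
The first factor is monic in $x_{i+1}$, so it is not a zero divisor. Hence $g$ is symmetric.

Conversely, symmetric polynomials are central in $B_n$. By faithfulness, $Z(B_n)$ embeds in $\operatorname{End}_{B_n}(M)$. This proves part 3.

### Step 5: globalisation

Since $y_d^2=(-1)^{\binom d2}[d]!\,y_d$, the idempotent $\mathsf e$ exists. A reduced monomial in $d$ variables with distinct exponents has exponents $0,\dots,d-1$. Lemma 2.2 therefore gives $\mathsf eV^{\otimes d}=R\delta_{(d)}$.

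The algebra $B_n$ acts on the first $n$ factors of $V^{\otimes(n+d)}$ and commutes with $\mathsf e$. By faithfulness, we obtain inclusions
$$B_n\hookrightarrow\mathsf eB_{n+d}\mathsf e\hookrightarrow\operatorname{End}_R(V^{\otimes n}).$$
It suffices to prove that the first is surjective over $\mathcal A[1/[d]!]$. Since $B_n$ is a direct summand of the right-hand side, it suffices to compare ranks.

Every function in $\mathsf e\Delta_K(\mu)$ is represented by $\delta_{(d)}(x_{n+1},\dots,x_{n+d})\,g$, with $g$ symmetric in the last $d$ variables. Such a function vanishes on a word unless its last $d$ letters are distinct. It is determined by its values on words ending in $1,2,\dots,d$. Hence
$$\dim\mathsf e\Delta_K(\mu)\le\binom{n}{\mu-(1,\dots,1)},$$
where the right side is zero if some $\mu_i=0$. Summing squares gives $\operatorname{rank}\mathsf eB_{n+d}\mathsf e\le D(n,d)$. This proves part 4. ∎

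## 5. Proof of Theorem 3

In $H(n,d)$ we have $x_1f_l(x_1)=\lambda_lf_l(x_1)$. Also $f[\lambda_l,x_2]=f_l(x_2)$. Therefore
$$f_l(x_1)\rho_2=f_l(x_1)f_l(x_2)(T_1-t).\tag{8}$$
This gives the surjection.

**Sufficiency of (S).** Work in $H^{\mathcal D}(n,d)$. Lagrange interpolation gives
$$1=\sum_lf_l(x_1)/f_l(\lambda_l),\tag{9}$$
so (8) implies $\rho_2=0$. We also use the following consequence of (1):
$$T_iv=-v\quad\Longrightarrow\quad(T_i+1)gv=(x_i-tx_{i+1})(\partial_ig)v.\tag{10}$$

Let $3\le k\le\min(n,d+1)$, and suppose $\rho_{k-1}=0$. Then $f[x_1,\dots,x_{k-1}]y_k=0$. Multiply on the left by $T_{k-1}+1$. Since $\partial_{k-1}f[x_1,\dots,x_{k-1}]=f[x_1,\dots,x_k]$, equation (10) gives
$$(x_{k-1}-tx_k)\rho_k=0.$$
Now $T_i\rho_k=-\rho_k$ for $i<k$, and $\partial_i(x_{i+1}-tx_{i+2})=-1$. Applying (10) for $i=k-2,\dots,1$ gives $(x_1-tx_2)\rho_k=0$.

Thus $v=f_l(x_1)\rho_k$ satisfies $x_2v=t^{-1}\lambda_lv$. The defining relations of $H^{\mathcal D}$ give $f_l(x_2)v=0$. By (S), the scalar $f_l(t^{-1}\lambda_l)$ is a unit, so $v=0$. Equation (9) now gives $\rho_k=0$, completing the induction.

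**Necessity.** If (S) fails over a field, there are $i\ne j$ with $\lambda_j\in\{\lambda_i,t^{-1}\lambda_i\}$. Consider the character of $H(n,d)$ given by
$$T_k\mapsto-1,\qquad x_k\mapsto t^{1-k}\lambda_i.$$
It kills every $f_l(x_1)f_l(x_2)$, so it factors through $H^{\mathcal D}(n,d)$. It sends $\rho_{d+1}$ to $\pm[d+1]!\ne0$, so it does not factor through $B_n$.

**The case $d=2$.** Put $U_i=q^{-1}(T_i-t)$ for $i\ge1$, and $U_0=x_1-\lambda_1$. Direct calculation in $H_n^+$ gives
$$y_2x_1y_2=-t(x_1+x_2)y_2,\qquad y_3=q^3(U_1U_2U_1-U_1)=q^3(U_2U_1U_2-U_2).$$
So the relations $\rho_1,\rho_2,\rho_3$ and their conjugates give
$$U_0^2=(\lambda_2-\lambda_1)U_0,\qquad U_1U_0U_1=(q^{-1}\lambda_1-q\lambda_2)U_1,\qquad U_iU_{i\pm1}U_i=U_i,$$
where the last relation involves positive indices only. Together with $U_i^2=-(q+q^{-1})U_i$ for $i\geq1$ and distant commutation, these are the blob relations.

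Conversely, the blob relations imply the relations of $H_n$. They also give
$$t^{-1}T_1x_1T_1=tx_1+q\big(U_1x_1+x_1U_1-(\lambda_1+\lambda_2)U_1\big).$$
This commutes with $x_1$, because $f(x_1)=0$. So the remaining affine braid relation holds, and the displayed identities give $\rho_2=\rho_3=0$. The two presentations are therefore equivalent. ∎

## 6. Proof of Theorem 1

**Blocks and central characters.** By Theorem 2(3), the centre $Z=Z(B_n)$ consists of symmetric polynomials, commutes with base change, and has rank $\binom{n+d-1}{n}=|\Lambda|$. It acts on $\Delta(\mu)$ by the character $\chi_\mu$ of evaluation at $C(\mu)$.

Let $(z_j)$ be its monomial symmetric basis, and let $\xi,c_j$ be indeterminates. Lemma 2.3 gives the following identity over $\mathcal A$, and hence over our field:
$$\det\Big(\xi-\sum_jc_jz_j\ \Big|\ M\Big)=\prod_{\mu\in\Lambda}\Big(\xi-\sum_jc_j\chi_\mu(z_j)\Big)^{\binom n\mu}.\tag{11}$$
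Triangularise the action of $Z$ over an algebraic closure. Identity (11) shows that the characters occurring in $M$ are exactly the $\chi_\mu$. Since $M$ is faithful, these are all the characters of $Z$.

So the blocks of $B_n$ correspond to the distinct $\chi_\mu$, and $\Delta(\mu)$ lies in the block of $\chi_\mu$. Evaluating elementary symmetric polynomials shows that $\chi_\mu=\chi_\nu$ exactly when $C(\mu)=C(\nu)$.

A central idempotent of $H^{\mathcal D}(n,d)$ maps into $Z$. It therefore acts on each $\Delta(\mu)$ by a scalar depending only on $\chi_\mu$. Conversely, if $\chi_\mu\ne\chi_\nu$, a symmetric polynomial separates the two modules, and it is central in $H^{\mathcal D}(n,d)$. Thus conditions 1 and 2 are both equivalent to $C(\mu)=C(\nu)$.

**Central characters and orbits.** Fix an orbit $O$ of multiplication by $t$ on the field, allowing $O=\{0\}$. Put $e=|O|$ if $O$ is finite, and $e=0$ otherwise. Choose $c\in O$. For $i$ in $I=\{i:\lambda_i\in O\}$, write $\lambda_i=t^{\kappa_i}c$ and put $p_i=\mu_i+\kappa_i$.

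For $r\in\mathbb Z/e\mathbb Z$, let $m(r)$ be the multiplicity of $t^rc$ in $C(\mu)$. Then
$$m(r-1)-m(r)=\#\{i\in I:p_i\equiv r\}-\#\{i\in I:\kappa_i\equiv r\},\qquad \sum_rm(r)=\sum_{i\in I}\mu_i.$$
A finitely supported function on $\mathbb Z/e\mathbb Z$ is determined by its differences and its sum. So the part of $C(\mu)$ in $O$ carries exactly two pieces of information: the multiset of the $p_i$ modulo $e$, and the sum of the $p_i$.

The group $\mathcal G$ is a product over the orbits $O$. In the coordinates $p_i$, the factor for $O$ is generated by
$$(p_i,p_j)\mapsto(p_j+se,\ p_i-se),\qquad s\in\mathbb Z.$$
It consists of all permutations combined with translations by vectors in $e\mathbb Z^I$ of sum zero. Its orbits are classified by the same two pieces of information. Hence $C(\mu)=C(\nu)$ if and only if $\nu\in\mathcal G\mu$.

**Semisimplicity.** Suppose $t^r\lambda_i\ne\lambda_j$ for all $i\ne j$ and $0\le r<n$. The sets $\{t^r\lambda_i:0\le r<n\}$ are then pairwise disjoint, so $C(\mu)$ determines $\mu$. By (11), the block components $M_\mu$ of $M$ have dimensions $\binom n\mu$. The injection $B_n\to\prod_\mu\operatorname{End}(M_\mu)$ is an isomorphism by dimension.

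Suppose instead that $t^r\lambda_i=\lambda_j$ with $i\ne j$ and $0\le r<n$. The weights with $(\mu_i,\mu_j)=(n,0)$ and $(r,n-r)$ are distinct and lie in one orbit. So $Z$ has fewer characters than its dimension, and contains a nonzero nilpotent element. Hence $B_n$ is not semisimple. ∎

## 7. Proof of Theorem 4

Given words $a,a'$ of equal content, there is exactly one permutation $w$ such that $a\circ w=a'$ and $w^{-1}$ is increasing on every level set of $a$. Hence $\mathcal C$ has $D(n,d)$ members.

Let $\Theta\in\mathcal A$ be the determinant expressing $\mathcal C$ in the basis of Theorem 2. By Theorem 3, the first assertion follows once we show $\Theta\ne0$.

Specialise to $R=\mathbb R$, $t=1$ and $\lambda_{j+1}=s^{2j}$ for $0\le j<d$, with $s>1$. By (3), $T_w$ acts as the permutation $w$. The module $M$ becomes the space of functions on words $u\in\{0,\dots,d-1\}^n$. The element $x^a$ acts as multiplication by
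$$s^{2a\cdot u}=s^{a\cdot a}\,s^{u\cdot u}\,s^{-\|a-u\|^2}.$$
Let $Q$ be multiplication by $s^{u\cdot u}$. As $s\to\infty$, the operator $s^{-a\cdot a}Q^{-1}x^aT_w$ tends to the matrix unit in position $(a,a\circ w)$. These matrix units are distinct as $x^aT_w$ ranges over $\mathcal C$. So $\mathcal C$ is linearly independent for large $s$, and $\Theta\ne0$.

For the second assertion, take $R=\mathbb C$, $d=2$, $t=4$ and $(\lambda_1,\lambda_2)=(1,-1)$. Condition (S) holds, and the algebra is semisimple by Theorem 1. The relation $\rho_2=0$ reads
$$x_1T_1+x_2T_1-tx_1-tx_2=0.$$
This is a linear dependence among four members of $\mathcal C$. ∎
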